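\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mfe}{\mathfrak e}
\newcommand{\mfv}{\mathfrak v}
\newcommand{\cG}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\C}{\mathscr C}
\newcommand{\Q}{\mathscr Q}
\newcommand{\Nz}{\mathbb N}
\newcommand{\bmF}{\bm F}
\newcommand{\F}{\mathrm F}
\newcommand{\Aut}{\operatorname{Aut}}
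\newcommand{\sq}{\sqsubseteq}

\begin{document}

\title[Topological full groups and combings]{Finiteness properties of topological full groups\\ via combings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and direct proof of Li's theorem on finiteness properties of topological full groups attached to Garside categories. A combing takes the place of least common multiples and of the Garside structure on the category of bisections, and descending links are handled by one explicit chain of homotopies. The proof also needs fewer assumptions: the only dynamical condition is that orbits have no isolated points. In particular, topological full groups of strongly connected finite higher rank graphs with infinite path space, and hence of products of irreducible shifts of finite type, are of type $\F_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

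Thompson's group $V$ consists of the homeomorphisms of $\{0,1\}^{\Nz}$ which locally replace one prefix by another. Brown \cite{Bro} showed that $V$ is of type $\F_\infty$. This means that for every $n$ it is of type $\F_n$, that is, it has a classifying space with finite $n$-skeleton. Since $V$ is the topological full group of the groupoid of the full shift \cite{Nek}, one may ask which other groupoids have topological full groups with this property. Matui proved it for irreducible shifts of finite type \cite{Mat15} and left the case of their products open \cite{Mat16}. Li \cite{Li21b} settled that case by means of a general theorem on groupoids arising from Garside categories, which also covers many higher rank graphs and self-similar actions.

Li's proof first constructs a category of bisections and, using least common multiples, a Garside structure on it. A theorem of Witzel \cite{Wit} then reduces the problem to the connectivity of certain posets. These are analysed with a second Morse function as in \cite{FMWZ}, a nerve argument and a subsequence argument. The purpose of this paper is to give a direct proof without these steps. From the literature we need the standard description of the groupoid, Brown's criterion, and elementary facts about posets and polyhedral cones.

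We now state the results. Let $\fC$ be a finitely aligned left cancellative small category with finitely many objects, which is right cancellative up to $=^*$. Let $\fS$ be a locally finite Garside family in $\fC$ such that $(\fS^{\leq L})^\sharp$ is closed under left divisors for all $L$. These are standing assumptions of \cite[\S~5]{Li21b}, and we explain them in \S~\ref{ss:heads}. Let $\cG = I_l \ltimes X$ be the groupoid attached to $\fC$ and a closed invariant subspace $X \subseteq \Omega$. The family $\fS$ singles out finitely many \emph{basic} compact open subsets of $X$, together with a canonical way of subdividing them. A family of basic sets is \emph{stable} if it is closed under this subdivision and under the invertible elements of $\fC$. For a basic set $U$, the invertible elements preserving $U$ restrict to a group $\Aut(U)$ of bisections.

\begin{introtheorem}\label{intro:Fn}
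Let $\fX$ be a stable family, and let $Y \subseteq X$ be a finite disjoint union of copies of members of $\fX$. Assume that no orbit of $\cG_Y^Y$ has an isolated point. If $\Aut(U)$ is of type $\F_n$ for all $U \in \fX$, then the topological full group $\bmF(\cG_Y^Y)$ is of type $\F_n$.
\end{introtheorem}

Theorem~\ref{intro:Fn} is proved in \S~\ref{s:Fn} (see Theorem~\ref{thm:Fn}). The condition on orbits holds if $\cG_Y^Y$ is purely infinite, and also if $\cG$ is minimal and $X$ is infinite. As a first consequence we obtain Li's theorem.

\begin{introcor}\label{intro:Li}
In the setting of \cite[\S~5]{Li21b}, assume that conditions {\rm (F)}, {\rm (St)} and $(\bm t < \bm d)$ hold. If $\fC^*(\mfv,\mfv)$ is of type $\F_n$ for all objects $\mfv$, then the group $\Q(*,*)$, which is the topological full group attached to the base object $*$, is of type $\F_n$.
\end{introcor}

The notation is recalled in \S~\ref{ss:Li}, where the proof is given (see Corollary~\ref{cor:Li}). Corollary~\ref{intro:Li} is \cite[Theorem~5.2]{Li21b} without the assumption that the category of bisections admits least common multiples. It also contains the version for boundary groupoids in the introduction of \cite{Li21b}, without condition (LCM), Noetherianity or disjointness of minimal common multiples. We neither use nor reprove the results of \cite{Li21b} on the Garside structure itself and on the word problem.

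\begin{introcor}\label{intro:graphs}
Let $\Lambda$ be a strongly connected finite higher rank graph without sources whose path space is infinite. Then $\bmF(\cG_\Lambda)$ is of type $\F_\infty$. In particular, topological full groups of finite products of irreducible one-sided shifts of finite type are of type $\F_\infty$.
\end{introcor}

For the proof, see \S~\ref{ss:graphs}. The result on higher rank graphs in \cite{Li21b} requires two loops of each colour at every vertex, and products of shifts are reached there by first changing the graphs.

Let us describe the argument and its sources. We let the group act on a poset of tilings, as in \cite{Bro}, and consider the complexes of chains of bounded depth, following Stein \cite{Ste}. General frameworks for this method can be found in \cite{Thu,Wit,FH,Far}. Usually one such complex is shown to be contractible, and this is where least common multiples are needed in \cite{Li21b}. Our main observation is that it is enough to contract each of these complexes, in a given range of dimensions, inside one of larger depth. A combing achieves this, much as in the proof that combable groups are of type $\F_\infty$ \cite{Alo}. Ours comes from greedy normal forms \cite{Deh}, and its steps are modelled on the subdivisions $\gamma(\mfe,\mathfrak s)$ of \cite{Li21b}. As bounded errors are now harmless, we may work only with refinements in which every subdivided tile contains two copies of itself. This doubling property, and the idea of restricting the numbers of tiles of each type, are taken from \cite{Mat15,Li21b}. For descending links we use the principle that a few merges cannot interfere with all of many disjoint ones. It goes back to \cite[Lemma~4.20]{Bro} and underlies the grounded complexes of Belk and Forrest \cite{BF} (see also \cite{BM}). A marking device lets us apply it to the whole descending link at once.

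\section{Tilings attached to Garside categories}

In this section we introduce tilings and show that they can be combed.

\subsection{The groupoid, heads and basic sets}\label{ss:heads}

Throughout, $\fC$ is a left cancellative small category with finite set of objects $\fC^0$, set of invertible elements $\fC^*$ and domain map $\mfd$. We write $a \preceq b$ if $b \in a\fC$. We write $a =^* b$ if $a \in b\fC^*$, or equivalently $a \preceq b \preceq a$. We assume that $\fC$ is finitely aligned (each $a\fC \cap b\fC$ is a finite union of sets $c\fC$) and right cancellative up to $=^*$ ($ac = bc$ implies $a =^* b$).

Put $\fS_0 = \fC^*$ and $\fS_1 = \fS\fC^* \cup \fC^*$, and let $\fS_L$ be the set of products of $L$ elements of $\fS_1$. The following properties are all that we use about $\fS$.
\begin{enumerate}
\item[(G1)] $\fS_1$ generates $\fC$, is finite up to $=^*$, and is closed under right divisors.
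\item[(G2)] If $s,s' \in \fS_1$ and $s,s' \preceq c$, then $s,s' \preceq s'' \preceq c$ for some $s'' \in \fS_1$.
\item[(G3)] Every $\fS_L$ is closed under left divisors.
\end{enumerate}
The first two are part of the definition of a locally finite Garside family in \cite{Li21b}. For $u \in \fC^*$, the element $us$ is a right divisor of $s$, so $\fC^*\fS_1 = \fS_1$. Hence $\fS_L$ is finite up to $=^*$ and, for $L \geq 1$, equals the set $(\fS^{\leq L})^\sharp$ of \cite{Li21b}. Thus (G3) is the remaining assumption from the introduction.

A \emph{filter} is a non-empty set $\chi \subseteq \fC$ which is closed under left divisors and directed for $\preceq$. We write $c \preceq \chi$ for $c \in \chi$, and identify $e \in \fC$ with the filter of its left divisors. Because $\fC$ is finitely aligned, its groupoid has the following standard description (see \cite{Spi} and \cite[\S~2]{Li21a}). The space $\Omega \subseteq \{0,1\}^{\fC}$ is the compact space of all filters. Fix a closed invariant subspace $X$, and put $\cG = I_l \ltimes X$ and $X(c) = \{\chi \in X : c \preceq \chi\}$. The compact open subsets of $X$ are the Boolean combinations of the sets $X(c)$. Each $c \in \fC$ defines a compact open bisection of $\cG$, also denoted by $c$. It maps $X(\mfd(c))$ onto $X(c)$ by sending $\chi$ to the filter $c\chi$ generated by $\{cb : b \in \chi\}$. We write $cV$ for its restriction to $V$ and $c.V$ for the range of $cV$. Moreover:
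\begin{enumerate}
\item[(B1)] Every compact open bisection is a finite union of bisections $cWd^{-1}$ with $c,d \in \fC$ and $W \subseteq X$ compact open.
\item[(B2)] If $c,d \in \fC$ have the same germ at $\chi$, then $cb = db$ for some $b \preceq \chi$, and hence $c =^* d$.
\end{enumerate}

The next lemma is the usual theory of greedy normal forms \cite[Chapter~III]{Deh}. Greatest elements, and equations between them, are always understood up to $=^*$.

\begin{lemma}\label{lem:heads}
Let $\chi$ be a filter. For $c \preceq \chi$, the set $\chi \cap c\fS_1$ has a greatest element $\delta_\chi(c)$. The map $\delta_\chi$ preserves $\preceq$, and $\delta_\chi^L(c)$ is the greatest element of $\chi \cap c\fS_L$. In particular, $\chi \cap \fS_L$ has a greatest element $H_L(\chi)$. The head $H = H_1$ satisfies
\begin{equation}\label{e:head}
 H(c\chi) = H(cH(\chi)) \qquad \text{whenever $c\chi$ is defined.}
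\end{equation}
\end{lemma}

\begin{proof}
The set $\chi \cap c\fS_1$ is finite up to $=^*$ and directed by (G2), so $\delta_\chi(c)$ exists. Suppose that $cs \preceq \chi$ with $s \in \fS_1$. Then $\delta_\chi(c) = css'$ with $ss' \in \fS_1$. By (G1), $s' \in \fS_1$, so $\delta_\chi(c) \preceq \delta_\chi(cs)$. As $\fS_1$ generates $\fC$, it follows that $\delta_\chi$ preserves $\preceq$. Clearly $\delta^L_\chi(c) \in \chi \cap c\fS_L$. If $cs_1 \cdots s_L \preceq \chi$ with $s_i \in \fS_1$, then by induction $cs_1 \cdots s_i \preceq \delta_\chi(cs_1 \cdots s_{i-1}) \preceq \delta_\chi^i(c)$. Finally, if $\mfv$ is the target of $c$, then $H(c\chi) = \delta_{c\chi}(\mfv) \preceq \delta_{c\chi}(c) = cH(\chi) \preceq c\chi$, which gives \eqref{e:head}.
\end{proof}

\begin{definition}
A non-empty set $U \subseteq X(\mfv)$, where $\mfv \in \fC^0$, is \emph{basic} if for $\chi \in X(\mfv)$ the condition $\chi \in U$ depends only on $H(\chi)$. We let $\Aut(U)$ be the group of bisections $uU$ with $u \in \fC^*(\mfv,\mfv)$ and $u.U = U$.
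\end{definition}

Basic sets are compact open, there are finitely many of them, and $\fC^*$ permutes them. We call their $\fC^*$-orbits \emph{types}.

\begin{lemma}\label{lem:cut}
Let $U \subseteq X(\mfv)$ be basic, and let $B \subseteq \mfv\fC$ be finite up to $=^*$ and closed under left divisors. Suppose that $\chi \cap B$ has a greatest element for all $\chi \in U$. Then the set of $\chi \in U$ for which this element is a given $a \in B$ is empty or of the form $a.V$ with $V$ basic.
\end{lemma}

\begin{proof}
The set $V$ consists of those $\chi \in X(\mfd(a))$ for which $a\chi \in U$ and no non-invertible $f \preceq \chi$ satisfies $af \in B$. The first condition depends only on $H(\chi)$ by \eqref{e:head}. So does the second, because $B$ is closed under left divisors and every non-invertible $f$ has a non-invertible left divisor in $\fS_1$.
\end{proof}

We call this decomposition the \emph{cut of $U$ along $B$}. A family $\fX$ of basic sets is \emph{stable} if it is $\fC^*$-invariant and, for every member $U \subseteq X(\mfv)$, contains the sets $V$ arising in the cut of $U$ along $\mfv\fS_1$.

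\subsection{Tiles and tilings}

To allow several copies of the same set, let $\tG$ be the product of $\cG$ with the pair groupoid $\Nz \times \Nz$, and identify $\cG$ with $\cG \times \{(0,0)\}$. Fix a non-empty compact open set $Y \subseteq X \times \Nz$. Let $G = \bmF(\tG_Y^Y)$ be the group of compact open bisections with source and range $Y$. For $Y \subseteq X$, this is $\bmF(\cG_Y^Y)$.

\begin{definition}
A \emph{tile} is a compact open bisection $\phi$ of $\tG$ with basic source $U \subseteq X(\mfv)$ and range in $Y$, where $\phi$ is identified with $\phi u$ for all $u \in \mfv\fC^*$. Its \emph{type} is the type of $U$. Its \emph{subtiles} are the tiles $\phi cV$ with $c \in \fC$, $V$ basic and $c.V \subseteq U$. A \emph{tiling} of a set is a finite collection of tiles whose ranges partition that set. For tilings of the same set, we write $x \sq y$, and say that $y$ \emph{refines} $x$, if every tile of $y$ is a subtile of a tile of $x$.
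\end{definition}

By the points of a tile we mean the points of its range. We regard a tile as a tiling of its range. All other tilings are tilings of $Y$ unless the context says otherwise.

Cutting the source of $\phi$ along $B$ divides $\phi$ into subtiles $\phi aV$. Let $\Delta^L x$ be obtained from a tiling $x$ by cutting every tile along the elements of $\fS_L$. This is the $L$-th iterate of $\Delta = \Delta^1$, because $H_{L+1}(\chi) = \delta_\chi(H_L(\chi))$ and $H_{L+1}(\chi)$ determines $H_L(\chi)$. Left multiplication by a compact open bisection of $\tG_Y^Y$ carries tiles inside its source to tiles, and respects types, subtiles and cuts. In particular, $G$ acts on tilings, preserving $\sq$ and commuting with $\Delta$.

Refinements of a fixed tiling $o$ have a convenient description. Represent each tile of $o$ by a bisection $\phi$, and use $\phi$ to regard the points of the tile as filters. If $o \sq x$, then every tile of $x$ has the form $\phi cV$, and $c$ is unique up to $=^*$ by (B2). We call $c$ its \emph{label} and put $\ell_x(\chi) = c$ for $\chi \in c.V$. A tile is determined by its range and its label. For refinements $x,y$ of $o$, we have $x \sq y$ if and only if the partition given by $y$ refines the one given by $x$ and $\ell_x \preceq \ell_y$ pointwise. In particular, $\sq$ is a partial order. Note also that $\ell_{\Delta^L x}(\chi) = \delta_\chi^L(\ell_x(\chi))$.

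\begin{lemma}\label{lem:Delta}
\begin{enumerate}
\item[(i)] If $x,y$ refine $o$ and $\ell_x \preceq \ell_y$ pointwise, then $\Delta x \sq \Delta y$. In particular, $\Delta$ preserves $\sq$.
\item[(ii)] Let $p,p'$ be tiles and let $W$ be a compact open subset of the range of $p$. For all large $L$, the set $W$ is a union of tiles of $\Delta^L p$, and every tile of $\Delta^L p$ which meets $p'$ is a subtile of $p'$. In particular, any two tilings $x,y$ satisfy $y \sq \Delta^L x$ for all large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A tile of $\Delta y$ has a label $es$ and consists of the points $e\chi$ with $\chi \in V'$ and $H(\chi) = s$, where $\phi eV'$ is a tile of $y$. Let $\phi cV$ be a tile of $x$ containing one of these points. Then $e = ca$ for some $a$, and $H(a\chi) = H(as)$ does not depend on $\chi$ by \eqref{e:head}. As $V$ is basic, all the points $a\chi$ lie in $V$. Hence all the points $e\chi$ lie in a single tile of $\Delta x$, whose label is $cH(as) \preceq es$. For the second claim, take $o = x$.

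(ii) If $a \in \fS_L$, then $X(a)$ is a union of level sets of $H_L$. This gives the claim about $W$. Represent $p,p'$ by $\phi,\psi$, and use (B1) to write $\psi^{-1}\phi$ as a finite union of bisections $cW'd^{-1}$. For large $L$, every $d$ lies in $\fS_L$ and every $d.W'$ is a union of level sets of $H_L$. If a tile $\phi eV$ of $\Delta^L p$ meets $p'$, then $e.V$ lies in one of the sets $d.W'$, and $e = da$ for some $a$. Hence $\phi eV = \psi caV$.
\end{proof}

We write $x \sq_r y$ if $x \sq y \sq \Delta^r x$. By Lemma~\ref{lem:Delta}~(i), this relation is preserved by $\Delta$, and it is inherited by all pairs $x' \sq y'$ lying between $x$ and $y$. If $x \sq_r y$, then the tiles of $y$ are unions of tiles of $\Delta^r x$, and their labels relative to $x$ lie in $\fS_r$. So for given $x$ there are only finitely many such $y$, and each tile of $x$ contains at most $b_r = \#(\fS_r/{=^*})$ tiles of $y$.

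\subsection{A combing}

\begin{proposition}\label{prop:comb}
Let $F$ be a finite set of tilings. There are maps $\xi_0, \dotsc, \xi_T$ from $F$ to the set of tilings such that $\xi_0$ is the inclusion, $\xi_T$ is constant, and for all $x,y \in F$ and all $t$ and $r$,
\[
 \xi_t(x) \sq_1 \xi_{t+1}(x), \qquad\qquad x \sq_r y \ \Longrightarrow \ \xi_t(x) \sq_r \xi_t(y).
\]
\end{proposition}

\begin{proof}
Fix a tiling $o$. We begin the sequence with $\Delta^0, \Delta^1, \Delta^2, \dotsc$, so that by Lemma~\ref{lem:Delta} we may assume that all $x \in F$ refine $o$. Choose $N \geq 1$ such that all their labels lie in $\fS_N$. For $0 \leq k \leq N$, let $\pi_k x$ be obtained from $x$ by cutting each tile, with label $c$ say, along
\[
 B = \{a \in \fS_k : ca \in \fS_N\}.
\]
To see that Lemma~\ref{lem:cut} applies, let $\chi$ be a point of this tile and put $e = H_N(\chi)$. By (G3), $B$ is closed under left divisors and $\chi \cap \fS_N$ is the filter $e$. So $\chi \cap cB = e \cap c\fS_k$, and this set has the greatest element $\delta_e^k(c)$. Thus $\pi_k x$ is defined and has the label $\delta_e^k(c)$ at $\chi$.

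We have $\pi_0 x = x$, and $\pi_N x$ has the same labels as $\Delta^N o$ because $\delta_e^N(c) \succeq H_N(e) = e$. Since $e \subseteq \chi$, we also have $\delta^r_e(b) \preceq \delta^r_\chi(b)$ for all $b \preceq e$. Hence
\[
 \ell_{\pi_k x} \preceq \ell_{\pi_{k+1} x} \preceq \ell_{\Delta \pi_k x}.
\]
Now let $x \sq_r y$, with labels $c$ and $c'$ at $\chi$. Then $c' \in c\fS_r$ and $c' \preceq e$, so $c \preceq c' \preceq \delta_e^r(c)$. Applying $\delta_e^k$ gives $\delta_e^k(c) \preceq \delta_e^k(c') \preceq \delta_\chi^r(\delta_e^k(c))$, that is,
\[
 \ell_{\pi_k x} \preceq \ell_{\pi_k y} \preceq \ell_{\Delta^r \pi_k x}.
\]
By Lemma~\ref{lem:Delta}~(i), the maps $\xi_0(x) = x$ and $\xi_{k+1}(x) = \Delta\pi_k x$ for $0 \leq k \leq N$ have the required properties, with $\xi_{N+1}(x) = \Delta^{N+1} o$.
\end{proof}

\section{Finiteness properties}\label{s:Fn}

Throughout this section, $\fX$ is a stable family such that $Y$ has a tiling with all sources in $\fX$. We assume that no orbit of $\tG_Y^Y$ has an isolated point, for the topology induced from $Y$. Our aim is the following result, which contains Theorem~\ref{intro:Fn}.

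\begin{theorem}\label{thm:Fn}
If $\Aut(U)$ is of type $\F_n$ for all $U \in \fX$, then $G$ is of type $\F_n$.
\end{theorem}

\subsection{Doubling refinements}

\begin{definition}
A type in $\fX$ is \emph{recurrent} if, for tiles $p$ of this type, some $\Delta^q p$ with $q \geq 1$ has a tile of the same type. A tiling is \emph{admissible} if all its tiles have recurrent types. For admissible tilings, we write $x \leq y$ if $x \sq y$ and every tile of $x$ either belongs to $y$ or contains at least two tiles of $y$ of its own type. We write $x \leq_r y$ if $x \leq y$ and $x \sq_r y$, and $x <_r y$ if moreover $x \neq y$.
\end{definition}

The relation $\leq$ is a partial order, and $x < y$ implies $\#x < \#y$. Both $\leq$ and $\leq_r$ can be checked on each tile of $x$ separately. The next lemma says that at bounded cost any refinement can be turned into a doubling one. It is the only place where we use the assumption on orbits.

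\begin{lemma}\label{lem:nu}
There are $R \geq 0$ and a map $\nu$ from tilings to admissible tilings such that $w \sq_R \nu(w)$ for all $w$, and $x \leq \nu(w)$ for all admissible $x \sq w$.
\end{lemma}

\begin{proof}
First, every tile has an admissible refinement. Indeed, by Lemma~\ref{lem:Delta}~(ii) and stability, it has a refinement with sources in $\fX$. Apply $\Delta$ to the tiles of non-recurrent type, and repeat. This process ends, since there are finitely many types and a non-recurrent type does not reappear among the descendants of a tile of that type.

For a recurrent type $\tau$, call $\eta \in Y$ a \emph{$\tau$-point} if every tile containing $\eta$ has a subtile of type $\tau$. Every tile $p$ of type $\tau$ contains a $\tau$-point. To see this, choose nested tiles $p_j \in \Delta^{jq}p$ of type $\tau$ and, by compactness, a point $\eta$ in all of them. By Lemma~\ref{lem:Delta}~(ii), any tile containing $\eta$ has some $p_j$ as a subtile. The same lemma shows that a tile has arbitrarily small subtiles around each of its points, so the property of being a $\tau$-point is carried along by bisections. As orbits have no isolated points, a tile which contains a $\tau$-point therefore contains infinitely many.

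Now let $p$ be any tile. For each $\tau$ such that $p$ contains a $\tau$-point, choose two such points, making all chosen points distinct. For large $L$ they lie in different tiles of $\Delta^L p$, and in each of these tiles we choose a subtile of the corresponding type $\tau$. The rest of $p$ is a union of tiles of some $\Delta^{L'}p$, which we refine admissibly. This gives an admissible refinement $\nu(p)$ of $p$ with at least two tiles of type $\tau$ whenever $p$ contains a $\tau$-point. We carry out this construction for one tile of each type, and transport it to the other tiles of that type by bisections. By Lemma~\ref{lem:Delta}~(ii), there is then one $R$ with $p \sq_R \nu(p)$ for all $p$.

Put $\nu(w) = \bigcup_{p \in w} \nu(p)$. If $x \sq w$ is admissible, a tile of $x$ of type $\tau$ contains a $\tau$-point. It therefore contains a tile $p \in w$ with a $\tau$-point, and so two tiles of $\nu(w)$ of type $\tau$.
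\end{proof}

\subsection{The strategy}

For an admissible tiling $x$, let $\mu(x)$ be the vector which counts its tiles of each type. Let
\[
 A_r = \{\mu(z) - \mu(p) : p \text{ is a tile of recurrent type and } p <_r z\}.
\]
This is a finite set of vectors with non-negative entries. Let $C_r$ be the convex cone it generates. Fix an admissible tiling $o$ of $Y$, and let $P_r$ be the set of admissible tilings $x$ of $Y$ with $\mu(x) - \mu(o) \in C_r$. By construction,
\begin{equation}\label{e:up}
 x \in P_r \ \text{ and } \ x \leq_r y \quad \Longrightarrow \quad y \in P_r.
\end{equation}

\begin{definition}
Let $K_r$ be the simplicial complex whose simplices are the chains $x_0 < \dotsb < x_k$ in $P_r$ with $x_0 \leq_r x_k$. Let $K_r^h$ be the full subcomplex on the tilings with at most $h$ tiles.
\end{definition}

These complexes are $G$-invariant and increase with $r$ and $h$. We will apply Brown's criterion to them, in the following form.

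\begin{theorem}[{\cite[Theorems~2.2 and 3.2]{Bro}}]\label{thm:Brown}
Let a group act on a contractible simplicial complex $K$ with simplex stabilizers of type $\F_n$. Suppose that $K$ is a directed union of non-empty invariant subcomplexes $K_i$, each with finitely many orbits of simplices. Assume that for every $i$ there is $j \geq i$ such that every map from a finite complex of dimension less than $n$ to $K_i$ is null-homotopic in $K_j$. Then the group is of type $\F_n$.
\end{theorem}

Proposition~\ref{prop:fill} below provides null-homotopies of bounded depth, and Proposition~\ref{prop:link} allows us to bound the number of tiles in them. We identify posets with their order complexes and use two facts from \cite[1.3 and Proposition~1.6]{Qui}. First, two order-preserving maps $f,g$ with $f \leq g$ pointwise are homotopic, and likewise for order-reversing maps. Second, an order-preserving map to a poset $\Sigma$ is a homotopy equivalence if the preimage of every $\Sigma_{\geq \sigma}$ is contractible. Note also that on the poset of simplices of a complex of chains, the maps $\sigma \mapsto \min\sigma$ and $\sigma \mapsto \max\sigma$ are homotopic to the identification of the barycentric subdivision with the complex.

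\subsection{Null-homotopies and descending links}

\begin{proposition}\label{prop:fill}
For all $r,n \geq 1$ there is $r' \geq r$ such that every finite subcomplex $Z \subseteq K_r$ of dimension less than $n$ is null-homotopic in $K_{r'}$.
\end{proposition}

\begin{proof}
Take $\nu$ and $R$ from Lemma~\ref{lem:nu}, and put $\kappa = R + r$ and $r' = R + 1 + \kappa n$. Let $\xi_0, \dotsc, \xi_T$ be the maps of Proposition~\ref{prop:comb} for the vertex set of $Z$. For $\sigma$ in the poset $\Sigma$ of simplices of $Z$ and $0 \leq t \leq T$, define
\[
 w(\sigma,t) = \Delta^{\kappa(\#\sigma + t)}\, \xi_t(\min\sigma), \qquad f(\sigma,t) = \nu(w(\sigma,t)), \qquad f(\sigma,-1) = \max\sigma.
\]
We claim that
\begin{equation}\label{e:mono}
 f(\sigma',t') \leq_{r'} f(\sigma,t) \qquad \text{whenever } \sigma' \subseteq \sigma \text{ and } t' \in \{t-1,t\}.
\end{equation}
We may assume that $(\sigma',t') \neq (\sigma,t)$. Put $x = \min\sigma$ and $x' = \min\sigma'$, so that $x \sq_r x'$.

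Let $t' \geq 0$. Proposition~\ref{prop:comb} gives $\xi_{t'}(x') \sq \Delta^r \xi_t(x)$ and $\xi_t(x) \sq \Delta\xi_{t'}(x')$. Moreover, $\#\sigma + t$ exceeds $\#\sigma' + t'$ by at least $1$ and at most $n$. Hence
\[
 f(\sigma',t') \sq \Delta^R w(\sigma',t') \sq w(\sigma,t), \qquad
 f(\sigma,t) \sq \Delta^R w(\sigma,t) \sq \Delta^{r'} w(\sigma',t') \sq \Delta^{r'} f(\sigma',t').
\]
The first chain and Lemma~\ref{lem:nu} show that $f(\sigma',t') \leq f(\sigma,t)$, and the second bounds the depth. For $t' = -1$ and $t = 0$ we argue in the same way, using $\max\sigma' \sq \Delta^r x \sq w(\sigma,0)$ and $f(\sigma,0) \sq \Delta^{r'} x \sq \Delta^{r'} \max\sigma'$. For $t' = t = -1$ the claim holds because $\sigma$ is a simplex of $K_r$.

By \eqref{e:mono} with $\sigma' = \sigma$, \eqref{e:up} and induction on $t$, all values of $f$ lie in $P_{r'}$. So by \eqref{e:mono}, $f$ defines a simplicial map from each cylinder $\Sigma \times \{t-1,t\}$ to $K_{r'}$. Thus the inclusion of $Z$ is homotopic in $K_{r'}$ to $f(\,\cdot\,,T)$. Since $\xi_T$ is constant, $f(\sigma,T)$ depends only on $\#\sigma$. All its values are therefore taken on one flag of faces of a top-dimensional simplex of $Z$, so they span a simplex of $K_{r'}$.
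\end{proof}

\begin{proposition}\label{prop:link}
For all $r,n \geq 1$ there is $h$ such that, for every $x \in P_r$ with $\#x > h$, the poset $E(x) = \{y \in P_r : y <_r x\}$, ordered by $\leq$, is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Put $b = nb_r$ and $m = b+1$. We first find $m$ disjoint ways of merging tiles of $x$. Being finitely generated, the cone $C_r$ is defined by finitely many linear inequalities $\lambda \geq 0$ (see \cite[Theorem~1.3]{Zie}). Choose $\theta \geq 2m$ such that
\[
 (\theta - m)\lambda(\alpha) \geq 2b\,\Vert\lambda\Vert_\infty \qquad \text{for all these $\lambda$ and all $\alpha \in A_r$ with $\lambda(\alpha) > 0$.}
\]
Write $\mu(x) - \mu(o) = \sum_{\alpha \in A_r} \theta_\alpha \alpha$ with $\theta_\alpha \geq 0$. If $\#x$ exceeds a suitable constant $h$, then $\theta_\alpha \geq \theta$ for some $\alpha$. Fix this $\alpha = \mu(z) - \mu(p)$, where $p <_r z$. As $z$ has two tiles of the type of $p$, we have $\alpha \geq \frac12\mu(z)$ entrywise, and so $\mu(x) \geq m\mu(z)$. Choose disjoint subsets $D_1, \dotsc, D_m \subseteq x$ with $\mu(D_j) = \mu(z)$. Matching tiles of equal type gives a bisection which carries $z$ to $D_j$. It carries $p$ to a tile $p_j$ with $p_j <_r D_j$.

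Let $J \subseteq \{1,\dotsc,m\}$ be non-empty. If a tiling $w$ contains $D_j$ for all $j \in J$, let $w_J$ be obtained from $w$ by replacing these $D_j$ with the $p_j$. We claim:
\begin{equation}\label{e:robust}
 \text{if moreover } w \in P_r,\ w \leq_r x \text{ and } \#(x \setminus w) \leq b, \text{ then } w_J \in E(x).
\end{equation}
Clearly $w_J <_r x$, so we must check that each $\lambda$ is non-negative on $\mu(w_J) - \mu(o) = \mu(w) - \mu(o) - (\#J)\alpha$. If $\lambda(\alpha) = 0$, this holds because $w \in P_r$. If $\lambda(\alpha) > 0$, then $\Vert\mu(x) - \mu(w)\Vert_1 \leq 2b$ shows that the value is at least $(\theta - m)\lambda(\alpha) - 2b\Vert\lambda\Vert_\infty \geq 0$. This proves \eqref{e:robust}. Taking $w = x$, we see that $x_J \in E(x)$, so $E(x)$ is not empty.

Let $\Sigma$ be the poset of non-empty chains in $E(x)$ with at most $n$ elements. It remains to show that $\min \colon \Sigma \to E(x)$ is null-homotopic. For every $y \in E(x)$, choose a tile of $x$ which does not belong to $y$, and call it the \emph{mark} of $y$. For $\sigma \in \Sigma$, let $g(\sigma)$ be the tiling which keeps those tiles of $\min\sigma$ that contain the mark of some member of $\sigma$, and agrees with $x$ elsewhere. Then $\min\sigma \leq_r g(\sigma) <_r x$, so $g(\sigma) \in E(x)$ by \eqref{e:up}. The map $g$ reverses order. Indeed, if $\sigma' \subseteq \sigma$, then every tile kept for $\sigma'$ lies in a tile $q$ kept for $\sigma$. Over any such $q$ we have $q \leq \min\sigma' \leq g(\sigma')$, and elsewhere both tilings agree with $x$.

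At most $n$ tiles of $\min\sigma$ are kept, so $\#(x \setminus g(\sigma)) \leq b < m$. Hence the set $I(\sigma) = \{j : D_j \subseteq g(\sigma)\}$ is non-empty. It decreases as $\sigma$ increases. Consider the poset
\[
 \widetilde\Sigma = \{(\sigma,J) : \sigma \in \Sigma,\ \emptyset \neq J \subseteq I(\sigma)\},
\]
ordered by inclusion in both entries. The projection $\widetilde\Sigma \to \Sigma$ is a homotopy equivalence, because the preimage of $\Sigma_{\geq\sigma}$ is contracted by $(\sigma',J) \geq (\sigma,J) \leq (\sigma,I(\sigma))$. By \eqref{e:robust}, all the terms in
\[
 \min\sigma \ \leq \ g(\sigma) \ \geq \ g(\sigma)_J \ \leq \ x_J \ \geq \ x_{\{1,\dotsc,m\}}
\]
define order-reversing maps $\widetilde\Sigma \to E(x)$. The last one is constant, so $\min$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fn}]
We may assume that $n \geq 1$. We apply Theorem~\ref{thm:Brown} to $K = \bigcup_r K_r$, which is contractible by Proposition~\ref{prop:fill}, and to the subcomplexes $K_r^h$ with $h \geq \#o$.

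Two admissible tilings with the same vector $\mu$ lie in the same $G$-orbit, as one sees by matching their tiles. A vertex $x$ is the least vertex of only finitely many simplices of $K_r$. Hence $K_r^h$ has finitely many orbits of simplices, and the stabilizer of a simplex has finite index in the stabilizer of its least vertex $x$. In the latter, the elements fixing every tile of $x$ form a subgroup of finite index. This subgroup is isomorphic to the product of the groups $\Aut(U)$, where $U$ runs through the sources of the tiles of $x$. Type $\F_n$ passes to finite products and is a commensurability invariant \cite[\S~7.2]{Geo}, so all stabilizers are of type $\F_n$.

Given $r$ and $h$, take $r'$ from Proposition~\ref{prop:fill}, and take $h' \geq h$ as in Proposition~\ref{prop:link} for $r'$ and $n$. Adjacent vertices have different numbers of tiles. So $K_{r'}^{j}$ is obtained from $K_{r'}^{j-1}$ by attaching a cone over $E(x)$ for each vertex $x$ with $j$ tiles. For $j > h'$ these posets are $(n-1)$-connected, so the pair $(K_{r'},K_{r'}^{h'})$ is $n$-connected. Now a map from a finite complex of dimension less than $n$ to $K_r^h$ is null-homotopic in $K_{r'}$. The null-homotopy is defined on a complex of dimension at most $n$, and can therefore be pushed into $K_{r'}^{h'}$ relative to the given map.
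\end{proof}

\section{Examples}

\subsection{Li's criterion}\label{ss:Li}

We recall the setting of \cite[\S\S~4--5]{Li21b} in our language, discarding empty sets. One is given a family $\fX$ of basic sets of the form $X(\mfv;\mfe) = X(\mfv) \setminus \bigcup_{s \in \mfe} X(s)$ with $\mfe \subseteq \mfv\fS$. One is also given a family $\Gamma$ of subdivisions of members of $\fX$ into subtiles with sources in $\fX$, and a tuple $* = (U_1,\dotsc,U_k)$ of members of $\fX$. The objects of the category $\C$ are the tuples obtained from $*$ by repeatedly permuting entries, applying invertible elements and subdividing entries according to $\Gamma$. Its morphisms are the tuples of bisections given by composing these operations. Let $\Q$ be the enveloping groupoid of $\C$, and let $\fX(*)$ be the family of entries of objects of $\C$.

The subdivisions $\gamma(\mfe,\mathfrak s)$ appearing in condition (St) are cuts in the sense of Lemma~\ref{lem:cut}, and the normal form length $\Vert c\Vert$ is the least $L$ with $c \in \fS_L$. The hypotheses we need thus read as follows, for $U \in \fX$ with $U \subseteq X(\mfv)$. The first three are part of (St).
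\begin{enumerate}
\item[$(1_\fX)$] $\fX$ is $\fC^*$-invariant.
\item[$(1_\Gamma)$] The cut of $U$ along $\mfv\fS_1$ belongs to $\Gamma$.
\item[$(2_\Gamma)$] If $\mfd(c) = \mfv$ and $\Vert c\Vert = L \geq 1$, the cut of $U$ along $\{s \in \mfv\fS_1 : cs \in \fS_L\}$ belongs to $\Gamma$.
\item[(F)] Distinct elements of $\fC^*(\mfv,\mfv)$ restrict to distinct bisections on $U$.
\item[$(\bm t < \bm d)$] If $U \in \fX(*)$, each subdivision of $U$ in $\Gamma$ has two tiles of the type of $U$.
\end{enumerate}
We use the last condition only for the subdivision in $(1_\Gamma)$. Put $Y = \coprod_i U_i \times \{i\}$ and $G = \bmF(\tG_Y^Y)$. If the $U_i$ are disjoint, then $G$ is the topological full group of the restriction of $\cG$ to their union.

\begin{corollary}\label{cor:Li}
Under these conditions, $\Q(*,*) \cong G$. This group is of type $\F_n$ if $\fC^*(\mfv,\mfv)$ is of type $\F_n$ for all $\mfv \in \fC^0$.
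\end{corollary}

\begin{proof}
The family $\fX(*)$ is stable by $(1_\fX)$ and $(1_\Gamma)$, and $*$ gives a tiling $o$ of $Y$ with sources in $\fX(*)$. Any neighbourhood of a point $\eta \in Y$ contains a tile $p \ni \eta$ of some $\Delta^L o$. By $(\bm t < \bm d)$, $p$ contains two disjoint tiles of its own type, and hence two points of the orbit of $\eta$. So orbits have no isolated points. By (F), $\Aut(U)$ is isomorphic to the stabilizer of $U$ in $\fC^*(\mfv,\mfv)$, which has finite index because there are finitely many basic sets. Now Theorem~\ref{thm:Fn} gives the finiteness statement for $G$.

It remains to identify $\Q(*,*)$. We claim that for all large $N$, a given tiling $x$ of $Y$ with sources in $\fX$ can be turned into $\Delta^{N+1}o$ by subdivisions from $\Gamma$. By $(1_\Gamma)$ we may apply $\Delta$, so we may assume that $o \sq x$. Let $N \geq 1$ be such that all labels of $x$ lie in $\fS_N$, and consider the operation $\pi_1$ from the proof of Proposition~\ref{prop:comb}. On a tile with label $c$, it is a subdivision from $\Gamma$, by $(1_\Gamma)$ if $\Vert c\Vert < N$ and by $(2_\Gamma)$ if $\Vert c\Vert = N$. It replaces the label $c$ at $\chi$ by $\delta_{H_N(\chi)}(c)$. After $N$ applications the labels are those of $\Delta^N o$, and one application of $\Delta$ then gives $\Delta^{N+1}o$ by Lemma~\ref{lem:Delta}~(i). This proves the claim.

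The category $\C$ lies in the groupoid of compact open bisections of $\tG$ between sets of the form $\coprod_i V_i \times \{i\}$. A morphism with target $*$ gives a tiling of $Y$, and two morphisms giving the same tiling differ by an invertible morphism of $\C$. The claim, applied with any object in place of $*$, therefore shows that morphisms with the same target have a common right multiple. So $\Q$ is the groupoid of fractions $\C\C^{-1}$, and $\Q(*,*)$ is a subgroup of $G$. For $g \in G$, the claim applied to $o$ and $go$ yields $\alpha,\beta \in \C$ with $g\beta = \alpha$. Hence $\Q(*,*) = G$.
\end{proof}

\subsection{Cancellative categories and higher rank graphs}\label{ss:graphs}

In the cancellative case there is no need to choose a family $\fX$.

\begin{corollary}\label{cor:canc}
Suppose that $\fC$ is cancellative and that $\fC^*(\mfv,\mfv)$ is of type $\F_n$ for all $\mfv \in \fC^0$. Let $Y \subseteq X$ be compact open, and assume that no orbit of $\cG_Y^Y$ has an isolated point. Then $\bmF(\cG_Y^Y)$ is of type $\F_n$.
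\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Fn} to the family of all basic sets. For large $L$, the set $Y$ is a union of level sets of $H_L$, so it has a tiling by Lemma~\ref{lem:cut}. By (B2) and right cancellation, $\Aut(U)$ is isomorphic to the stabilizer of $U$, a subgroup of finite index in $\fC^*(\mfv,\mfv)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:graphs}]
A finite higher rank graph $\Lambda$ is cancellative and finitely aligned, and its only invertible elements are the vertices. Let $\fS$ consist of the paths of non-zero degree at most $(1,\dotsc,1)$. By unique factorization, $\fS_L$ consists of the paths of degree at most $(L,\dotsc,L)$, and (G1)--(G3) hold. The filters containing a path of every degree form a closed invariant subspace $X$. It is the infinite path space, and $\cG$ is the groupoid $\cG_\Lambda$ of \cite{KP}.

As $\Lambda$ is strongly connected, every orbit is dense. If $X$ had an isolated point, that point would lie in every orbit, so $X$ would be discrete and hence finite. Thus $X$ has no isolated points, and neither do its dense orbits. Now Corollary~\ref{cor:canc} applies for all $n$.

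Irreducible shifts of finite type, as in \cite{Mat15}, are given by strongly connected finite graphs which are not cycles. The product of the path categories of finitely many such graphs is a higher rank graph as above, and its groupoid is the product of the groupoids of the shifts.
\end{proof}

\end{document}
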